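\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cn}[1]{[\![#1]\!]}

\begin{document}

\title[1D Cubic NLS without Energy Bounds]
{Quantum Many-body Dynamics without Energy Bounds:\\
The Derivation of the 1D Cubic Nonlinear Schr\"odinger Equation
in $L^2$ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons on the line, with or without a quadratic trap, and with
pair interaction $N^{\beta-1}V(N^\beta\cdot)$. Here $\beta>0$ is arbitrary and
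$V$ is any even finite signed measure, so the attractive Lieb--Liniger gas is
included. We prove that every asymptotically factorized initial datum stays
asymptotically factorized and follows the cubic NLS. No energy or regularity
condition is imposed on either the $N$-body datum or the condensate. If $V$ has
a finite first moment, the trace norm error of the $k$-particle marginal is
$O(kd_N+kN^{-1}+\sqrt k\,N^{-\beta})$, where $d_N$ is the initial one-particle
error. This bound is uniform over all normalized data, and both powers of $N$
are optimal. The proof rests on a collapsing estimate in trace norm which costs
no derivatives, and on an inequality which bounds the error in every marginal
linearly by the error in the first.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Bose--Einstein condensate, almost all particles of a cold gas share one
wave function. When the gas is held in a thin cigar-shaped trap, the condensate
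survives even attractive interactions, and it forms the bright solitons seen in
\cite{Khaykovich,Strecker}. The standard model for these experiments is the one
dimensional cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\partial_t\phi=h\phi+b|\phi|^2\phi,\qquad \phi(0)=\phi_0,\qquad
h=-\tfrac12\partial_x^2+\tfrac12\omega^2x^2 .
\end{equation}
It is focusing when $b<0$, and the trap frequency $\omega\in\R$ may vanish.
The underlying microscopic model is the linear evolution
$\psi_N(t)=e^{-itH_N}\psi_N(0)$ on the space $L^2_s(\R^N)$ of symmetric wave
functions, with
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^Nh_j+\frac1N\sum_{1\le i<j\le N}V_N(x_i-x_j),\qquad
V_N=N^\beta V(N^\beta\cdot).
\end{equation}
Write $P_f=|f\rangle\langle f|$, and let
$\gamma_N^{(k)}(t)=\Tr_{k+1,\dots,N}P_{\psi_N(t)}$ be the marginal densities.
To derive \eqref{eq:NLS} from \eqref{eq:HN} is to prove propagation of chaos,
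that is, $\gamma_N^{(k)}(t)\to P_{\phi(t)}^{\otimes k}$ with $b=\int V$.

After the defocusing work of Adami, Golse and Teta \cite{AGT}, the focusing
problem was solved by X.~Chen and Holmer \cite[Theorem 1.1]{CH}. They take an
even Schwartz function $V$ with $\int V\le0$, an exponent $\beta\in(0,1)$, a
condensate $\phi_0$ in the energy space
$\Sigma=\{f\in H^1(\R):\omega xf\in L^2\}$, and asymptotically factorized data
with
\begin{equation}\label{eq:energy}
\sup_N\big\langle\psi_N(0),(-\partial_{x_1}^2+\omega^2x_1^2)\psi_N(0)
\big\rangle<\infty .
\end{equation}
Their argument is by compactness and gives no rate.

Two later works are the closest to this one. Nam and Napi\'orkowski \cite{NN}
reach every $\beta>0$. They obtain a Bogoliubov approximation of $\psi_N$ in
norm, with squared error $O(N^{-1/2})$, when $\phi_0\in H^3$ and the number and
kinetic energy of the excitations are bounded. Rosenzweig \cite{Rosenzweig},
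following Ammari and Breteaux \cite{AB}, treats the Lieb--Liniger case
$V=\pm\delta$. For $\phi_0\in H^2$ he proves propagation of chaos when the
energy per particle converges to the NLS energy, with the rate $N^{-1/6}$ for
product data. He also reaches $\phi_0\in L^2$, but for specially prepared data,
namely tensor powers of $\phi_0$ truncated to frequencies below a power of
$\log N$. For the two dimensional problem, see \cite{Reichmann} and the
references there.

All of these results use the energy of the $N$-body datum. Yet both
\eqref{eq:NLS} and \eqref{eq:HN} are globally well-posed in $L^2$, and the
statement of propagation of chaos involves no derivatives. This suggests two
problems.

\begin{problem}\label{P1}
Does propagation of chaos hold for every asymptotically factorized datum? In
particular, does it hold for $\psi_N(0)=\phi_0^{\otimes N}$ with
$\phi_0\in L^2$?
\end{problem}

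\begin{problem}\label{P2}
What is the true rate of convergence?
\end{problem}

Replacing $\phi_0$ by a fixed smooth approximation does not settle
Problem~\ref{P1}, because the $N$-th tensor powers of two different states are
asymptotically orthogonal. We solve both problems.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $V$ be an even real finite Borel measure on $\R$, let $b=V(\R)$, and let
$\beta>0$ and $\omega\in\R$. Suppose that
\begin{itemize}
\item[(a)] $\psi_N(0)\in L^2_s(\R^N)$ and $\phi_0\in L^2(\R)$ have norm one;
\item[(b)] $d_N:=\Tr|\gamma_N^{(1)}(0)-P_{\phi_0}|\to0$ as $N\to\infty$.
\end{itemize}
Let $\phi$ solve \eqref{eq:NLS}. Then, for all $k\ge1$ and $T<\infty$,
\[
\lim_{N\to\infty}\ \sup_{|t|\le T}
\Tr\big|\gamma_N^{(k)}(t)-P_{\phi(t)}^{\otimes k}\big|=0 .
\]
\end{theorem}

For a measure, $V_N$ is defined by $\hat V_N(\xi)=\hat V(N^{-\beta}\xi)$, where
$\hat V(\xi)=\int e^{-ix\xi}dV(x)$, and $H_N$ is defined by its quadratic form
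(Appendix~\ref{app}). Theorem~\ref{thm:main} follows from a quantitative
statement. Throughout the paper we put
\[
A=|V|(\R),\qquad \lambda=1+A^2+|\omega|,\qquad
\varepsilon_N=\sup_{\xi\in\R}\frac{|\hat V(N^{-\beta}\xi)-b|}{1+|\xi|}.
\]
Since $\hat V$ is bounded and continuous, $\varepsilon_N\to0$. Moreover
$\varepsilon_N\le N^{-\beta}\int|x|\,d|V|$, and $\varepsilon_N=0$ if
$V=b\delta$.

\begin{theorem}[Main Theorem, quantitative form]\label{thm:rate}
Let $V,\beta,\omega$ be as in Theorem~\ref{thm:main}, and assume only
\textup{(a)}. There is an absolute constant $C$ such that, for all
$1\le k\le N$ and $t\in\R$,
\begin{equation}\label{eq:rate}
\Tr\big|\gamma_N^{(k)}(t)-P_{\phi(t)}^{\otimes k}\big|
\le Ce^{C\lambda|t|}\Big(k\,d_N+\frac kN+\sqrt k\,\varepsilon_N\Big).
\end{equation}
If $\phi_0\in\Sigma$ and $\int x^2d|V|<\infty$, then $\varepsilon_N$ may be
replaced by $C'N^{-2\beta}$, where $C'$ depends on $V$, $\omega$ and $\phi_0$.
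\end{theorem}

\begin{theorem}[Optimality]\label{thm:optimal}
Let $\psi_N(0)=\phi_0^{\otimes N}$.
\begin{itemize}
\item[(i)] Let $b\ne0$, $\beta>0$, and let $\phi_0$ be a normalized even
Schwartz function. For every sufficiently small $t>0$ there is $c>0$ such that,
for all large $N$ and all $1\le k\le N$,
\[
\Tr\big|\gamma_N^{(k)}(t)-P_{\phi(t)}^{\otimes k}\big|\ge c\,k/N .
\]
\item[(ii)] Let $V\ne b\delta$ and $0<\beta<1$. There are $c>0$, normalized
Gaussians $\phi_0=\phi_{0,N}$ and positive times $t_N\to0$ such that, for all
large $N$,
\[
\Tr\big|\gamma_N^{(1)}(t_N)-P_{\phi(t_N)}\big|\ge cN^{-\beta}.
\]
\end{itemize}
\end{theorem}

Theorems~\ref{thm:rate} and \ref{thm:optimal} together determine the rate.

\begin{corollary}
Let $V$ be an even real Schwartz function with $\int V\ne0$, and let
$\beta,T>0$. For $\psi_N(0)=\phi_0^{\otimes N}$ we have, as $N\to\infty$,
\[
\sup_{\|\phi_0\|_{L^2}=1}\ \sup_{0\le t\le T}
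\Tr\big|\gamma_N^{(1)}(t)-P_{\phi(t)}\big|\asymp N^{-\min(\beta,1)} .
\]
If $\beta\ge\frac12$ and $\phi_0,t$ are as in
Theorem~\ref{thm:optimal}\textup{(i)}, then
$\Tr|\gamma_N^{(k)}(t)-P_{\phi(t)}^{\otimes k}|\asymp k/N$, uniformly in
$1\le k\le N$.
\end{corollary}

The rate $1/N$ is known in the Hartree regime $\beta=0$ for potentials with
$V^2\le C(1-\Delta)$ and sufficiently regular data; see L.~Chen, Lee and
Schlein \cite{CLS} and Mitrouskas, Petrat and Pickl \cite{MPP}. That condition
excludes $\delta$, and it does not hold uniformly in $N$ for $V_N$. For bounded
interactions, Paul, Pulvirenti and Simonella \cite{PPS} prove the bound
$O(k^2/N)$ in a setting that also covers mixed limits. Fr\"ohlich, Knowles and
Schwarz \cite{FKS} handle $L^2$ data for the three dimensional Coulomb
potential by Kato smoothing and a graph expansion. The idea of using smoothing
in place of energy is theirs. They apply it to the potential itself, whereas
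here only its square root is smooth uniformly in $N$. We remark that
Theorem~\ref{thm:rate} concerns marginals, so it does not contain the norm
approximation of \cite{NN}, and that we do not claim optimality of the growth
in $t$.

Like \cite{CH}, we work with the Bogoliubov--Born--Green--Kirkwood--Yvon
(BBGKY) hierarchy. In the scheme of Spohn \cite{Spohn} and of Erd\H os, Schlein
and Yau \cite{ESY}, one passes to a limiting hierarchy and proves that its
solution is unique. Klainerman and Machedon \cite{KM} based the uniqueness on a
collapsing estimate in Hilbert--Schmidt Sobolev norms and a combinatorial board
game. Chen and Holmer \cite[Theorem 1.3]{CH} showed that the one dimensional
collapsing estimate holds with any positive number of derivatives and is false
with none. We avoid this obstruction by working in trace norm and testing the
collision term against observables that are H\"older continuous in time.

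For a function $B$ from a compact interval $I$ to a Banach space, let
\begin{equation}\label{eq:holder}
\|B\|_I=\sup_{t\in I}\|B(t)\|
+|I|^{1/2}\sup_{s\ne t\in I}\frac{\|B(t)-B(s)\|}{|t-s|^{1/2}} .
\end{equation}
For operator valued $B$ the underlying norm is the operator norm. Note that
$\|B\|_J\le\|B\|_I$ when $J\subset I$. We set
$U^{(k)}(t)=e^{-it(h_1+\dots+h_k)}$ and $\tau=10^{-8}/\lambda$.

\begin{theorem}[Collapsing estimate in trace norm]\label{thm:collapsing}
Let $w\in L^1\cap L^\infty$ be even and real, with $\|w\|_{L^1}\le A$. Let
$\gamma_N^{(k)}(t)$ be the marginals of any normalized symmetric solution of
the $N$-body equation with $w$ in place of $V_N$. If $1\le i<j\le k\le N$,
$I\subset[0,\tau]$ and $|I|\le\tau/k^2$, then
\[
\Big|\int_I\Tr\Big(B(t)\,U^{(k)}(-t)\big[w(x_i-x_j),\gamma_N^{(k)}(t)\big]
U^{(k)}(t)\Big)dt\Big|\le\frac1k\|B\|_I
\]
for every function $B$ from $I$ to the bounded operators on $L^2(\R^k)$ with
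$\|B\|_I<\infty$.
\end{theorem}

This is an estimate for the interacting evolution. It is uniform in $N$, in the
datum, and in $\|w\|_{L^\infty}$.

\subsection{Organization of the Paper}

In \S\ref{sec:picture} we collect facts about the one-body flows and write the
hierarchies in the interaction picture. In \S\ref{sec:outline} we prove
Theorem~\ref{thm:rate} from three estimates: closure, stability and convergence.

The closure estimate is proved in \S\ref{sec:closure}. It says that, near a
pure state, the error in the $k$-th marginal is at most $8k$ times the sum of
$1/N$ and the error in the first marginal.

In \S\ref{sec:collapsing} we prove Theorem~\ref{thm:collapsing}. The time
integral of the commutator of the interaction with a $\frac12$-H\"older
observable is again $\frac12$-H\"older, with a gain of $|I|^{1/2}$. Level $k$
of the hierarchy has $k$ collision terms, so we study it on intervals of length
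$\tau/k^2$. Passing from one level to the next then costs only a factor $4$,
and no graph counting is needed.

Stability and convergence are proved in \S\ref{sec:stability}, and
Theorem~\ref{thm:optimal} in \S\ref{sec:optimal}. Appendix~\ref{app} passes
from bounded potentials to measures.

\section{Interaction Picture}\label{sec:picture}

\begin{notation}
The letters $w,w'$ denote even real measures of total variation at most $A$. We
call $w$ \emph{bounded} if it has a density in $L^\infty$. The operator $H_N^w$
is \eqref{eq:HN} with $w$ in place of $V_N$. An unlabeled norm is an $L^2$ norm
or an operator norm, and $\|\cdot\|_1$ is the trace norm. Inner products are
linear in the second entry. The letter $C$ denotes absolute constants.
\end{notation}

By Mehler's formula, the kernel of $e^{-ith}$ has modulus
$|\omega/(2\pi\sin\omega t)|^{1/2}$, read as $|2\pi t|^{-1/2}$ when $\omega=0$.
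Hence
\begin{equation}\label{eq:mehler}
|e^{-ith}(x,y)|\le\tfrac12|t|^{-1/2}\qquad\text{for }t\ne0,\ |\omega t|\le1 .
\end{equation}
The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality turn this
into the usual Strichartz estimate
\begin{equation}\label{eq:strichartz}
\|e^{-ith}f\|_{L^4(I;L^\infty)}\le C\|f\|\qquad\text{for }|\omega||I|\le1 .
\end{equation}
Put $\cN_w(u)=(w*|u|^2)u$. Young's inequality gives
\begin{equation}\label{eq:lipschitz}
\|\cN_w(u)-\cN_w(v)\|\le
2A\big(\|u\|_{L^\infty}^2+\|v\|_{L^\infty}^2\big)\|u-v\| .
\end{equation}
The next lemma is Tsutsumi's $L^2$ theory \cite{Tsutsumi}. The case $w=b\delta$
defines the solution of \eqref{eq:NLS}.

\begin{lemma}\label{lem:hartree}
If $\|\phi_0\|=1$, the Hartree equation
\[
i\partial_t\phi_w=h\phi_w+\cN_w(\phi_w),\qquad\phi_w(0)=\phi_0,
\]
has a unique solution in $C(\R;L^2)\cap L^4_{\rm loc}(\R;L^\infty)$. It
satisfies $\|\phi_w(t)\|=1$ and
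\begin{equation}\label{eq:L4}
\|\phi_w\|_{L^4(I;L^\infty)}+A\int_I\|\phi_w(t)\|_{L^\infty}^2dt\le C
\qquad\text{whenever }|I|\le1/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
On a ball of radius $R$ in $C(I;L^2)\cap L^4(I;L^\infty)$, the map $\cN_w$ is
Lipschitz into $L^1(I;L^2)$ with constant $4AR^2|I|^{1/2}$, by
\eqref{eq:lipschitz}. By \eqref{eq:strichartz} and Minkowski's inequality, the
Duhamel map is a contraction on such a ball for an absolute $R$, provided
$|I|\le c/\lambda$ with a small absolute $c$. The function $e^{ith}\phi_w$ is
absolutely continuous in $L^2$, and its norm is constant because
$w*|\phi_w|^2$ is real. We may therefore iterate, which gives a global solution
and \eqref{eq:L4}. Uniqueness follows from \eqref{eq:lipschitz} and Gronwall's
inequality.
\end{proof}

Now let $w$ be bounded, and let $\gamma_N^{(k)}(t)$ be the marginals of
$e^{-itH_N^w}\psi_N(0)$. Define
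\begin{gather*}
W_{ij}(t)=U^{(k)}(-t)\,w(x_i-x_j)\,U^{(k)}(t),\\
u^{(k)}(t)=U^{(k)}(-t)\gamma_N^{(k)}(t)U^{(k)}(t),\qquad
v^{(k)}(t)=P_{e^{ith}\phi_w(t)}^{\otimes k},
\end{gather*}
with $u^{(k)}=0$ for $k>N$. The operator $W_{ij}(t)$ acts only on $x_i$ and
$x_j$, so we omit $k$ from its name. It is bounded, self-adjoint and strongly
continuous in $t$. Thus $u^{(k)}$ and $v^{(k)}$ are $C^1$ in trace norm.
Differentiating and taking partial traces gives, for every $k\ge1$,
\begin{align}
i\partial_tu^{(k)}&=\frac1N\sum_{i<j\le k}[W_{ij},u^{(k)}]
+\Big(1-\frac kN\Big)\sum_{j\le k}\Tr_{k+1}[W_{j,k+1},u^{(k+1)}],
\label{eq:BBGKY}\\
i\partial_tv^{(k)}&=\sum_{j\le k}\Tr_{k+1}[W_{j,k+1},v^{(k+1)}].\notag
\end{align}
The differences $E^{(k)}=u^{(k)}-v^{(k)}$ therefore solve
\begin{equation}\label{eq:difference}
i\partial_tE^{(k)}=\frac1N\sum_{i<j\le k}[W_{ij},u^{(k)}]
+\sum_{j\le k}\Tr_{k+1}\Big[W_{j,k+1},E^{(k+1)}-\frac kNu^{(k+1)}\Big].
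\end{equation}

\section{Proof of the Main Theorem (Theorem \ref{thm:rate})}\label{sec:outline}

Complex conjugation reverses time, so we take $t\ge0$. The proof has four
steps.

\medskip\noindent
\textbf{Step I} (Closure). The first estimate involves no dynamics. The usual
comparison of marginals \cite{KP} gives a bound of order $\sqrt{kd}$, where $d$
is the one-particle error. That cannot be iterated in time without destroying
the rate. We remove the square root at the price of a term $k/N$.

\begin{theorem}[Closure]\label{thm:closure}
Let $\psi\in L^2_s(\R^N)$ and $\varphi\in L^2(\R)$ have norm one, and let
$\gamma^{(k)}$ be the marginals of $\psi$. For $1\le k\le N$,
\[
\|\gamma^{(k)}-P_\varphi^{\otimes k}\|_1\le
8k\Big(\|\gamma^{(1)}-P_\varphi\|_1+\frac1N\Big).
\]
\end{theorem}

\noindent
\textbf{Step II} (Stability). Theorems~\ref{thm:collapsing} and
\ref{thm:closure} let us compare the $N$-body flow with the Hartree flow of the
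same potential.

\begin{theorem}[Stability]\label{thm:stability}
Assume \textup{(a)}. Let $\gamma_N^{(1)}(t)$ be the first marginal of
$e^{-itH_N^w}\psi_N(0)$, and let
$d(t)=\|\gamma_N^{(1)}(t)-P_{\phi_w(t)}\|_1$. Then
\[
d(t)+\frac1N\le6^{1+t/\tau}\Big(d(0)+\frac1N\Big).
\]
\end{theorem}

\noindent
\textbf{Step III} (Convergence). Next we compare two Hartree flows. The same
division into an $N$-body error and a Hartree--NLS error appears in
\cite{NN,CH3D}.

\begin{theorem}[Convergence]\label{thm:convergence}
Let $\|\phi_0\|=1$. If $|\hat w(\xi)-\hat w'(\xi)|\le\varepsilon(1+|\xi|)$ for
all $\xi$, then
\[
\|\phi_w(t)-\phi_{w'}(t)\|\le Ce^{C\lambda t}\varepsilon .
\]
If instead $w=b\delta$, $\phi_0\in\Sigma$ and
$|\hat w(\xi)-\hat w'(\xi)|\le\varepsilon\xi^2$, the same bound holds with an
extra factor that depends on $b$, $\omega$ and $\phi_0$.
\end{theorem}

\noindent
\textbf{Step IV} (Conclusion). Both $V_N$ and $b\delta$ have total variation at
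most $A$. Steps I and II with $w=V_N$ give
\[
\big\|\gamma_N^{(k)}(t)-P_{\phi_{V_N}(t)}^{\otimes k}\big\|_1
\le8k\cdot6^{1+t/\tau}\Big(d_N+\frac1N\Big).
\]
For unit vectors $f,g$ we have
\begin{equation}\label{eq:projections}
\|P_f^{\otimes k}-P_g^{\otimes k}\|_1
=2\big(1-|\langle f,g\rangle|^{2k}\big)^{1/2}\le2\sqrt k\,\|f-g\| .
\end{equation}
Step III with $w=b\delta$ and $w'=V_N$ gives
$\|\phi(t)-\phi_{V_N}(t)\|\le Ce^{C\lambda t}\varepsilon_N$, and
\eqref{eq:rate} follows. Finally, since $V$ is even,
\[
|\hat V_N(\xi)-b|\le\tfrac12N^{-2\beta}\xi^2\int x^2d|V| .
\]
The second part of Theorem~\ref{thm:convergence} then gives the last assertion
of Theorem~\ref{thm:rate}. \qed

\section{Proof of the Closure Estimate (Theorem \ref{thm:closure})}
\label{sec:closure}

The case $k=1$ is trivial. So is the case $k>N/2$, because the left side is at
most $2$. Let $2\le k\le N/2$. We use Pickl's projections \cite{Pickl},
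$p=P_\varphi$ and $q=1-p$, with a subscript for the variable on which they act.
Put
\[
d=\|\gamma^{(1)}-p\|_1,\qquad
\alpha=\|q_1\psi\|^2=\Tr q(\gamma^{(1)}-p)\le d .
\]
Let $P=p_1\cdots p_k$, $Q=1-P$ and $\gamma=\gamma^{(k)}$. Then
\[
\gamma-P=(P\gamma P-P)+Q\gamma Q+Q\gamma P+P\gamma Q .
\]
Each of the first two terms has trace norm $\Tr Q\gamma$. This is at most
$k\alpha$, since $Q\le q_1+\dots+q_k$. Each of the last two has trace norm
$\|Q\eta\|$, where $\eta=\gamma\varphi^{\otimes k}$. Thus
\begin{equation}\label{eq:blocks}
\|\gamma-P\|_1\le2k\alpha+2\|Q\eta\| .
\end{equation}
The projections commute, and
$Q\le\sum_iq_i\prod_{j\ne i}p_j+\sum_{i<j}q_iq_j$. As $\eta$ is symmetric,
\begin{equation}\label{eq:Qeta}
\|Q\eta\|\le\sqrt k\,\|q_1p_2\cdots p_k\eta\|+k\,\|q_1q_2\eta\| .
\end{equation}

\subsection{One Excited Particle}
Let $f\perp\varphi$ be a unit vector. Put $R=|\varphi\rangle\langle f|$ and
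$P'=p_2\cdots p_k$. Since $R=Rq$ and $R_1$ commutes with $P'$,
\[
\langle f\otimes\varphi^{\otimes(k-1)},\eta\rangle
=\langle\psi,R_1P'\psi\rangle
=\Tr R(\gamma^{(1)}-p)-\langle(1-P')\psi,R_1q_1\psi\rangle .
\]
We have $\|(1-P')\psi\|^2\le k\alpha$. Taking the supremum over $f$ gives
\begin{equation}\label{eq:one}
\|q_1p_2\cdots p_k\eta\|\le d+\sqrt k\,\alpha .
\end{equation}

\subsection{Two Excited Particles}
Here we adapt the averaging argument that \cite{Pickl,KP} apply to the pair
creation term. Let $g=q_1q_2g\in L^2(\R^k)$ be a unit vector, and let
$S=\{2,k+1,\dots,N\}$, so that $|S|\ge N/2$. For $j\in S$, let $K_j$ be the
operator $|g\rangle\langle\varphi^{\otimes k}|$ acting on the variables
$(x_1,x_j,x_3,\dots,x_k)$. Then $\|K_j\|=1$, $K_j=q_1q_jK_j$, and $K_j$
commutes with $q_l$ for $l\in S\setminus\{j\}$. Hence, for $j\ne l$ in $S$,
\[
|\langle K_j\psi,K_l\psi\rangle|
=|\langle q_lK_j\psi,q_jK_l\psi\rangle|
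=|\langle K_jq_l\psi,K_lq_j\psi\rangle|\le\alpha .
\]
By the symmetry of $\psi$, we have
$\langle\eta,g\rangle=\langle q_1\psi,K_j\psi\rangle$ for every $j\in S$.
Averaging over $j$,
\[
|\langle\eta,g\rangle|
\le\sqrt\alpha\,\Big\|\frac1{|S|}\sum_{j\in S}K_j\psi\Big\|
\le\sqrt\alpha\Big(\alpha+\frac2N\Big)^{1/2}\le\alpha+\frac1N .
\]
So $\|q_1q_2\eta\|\le\alpha+1/N$. With \eqref{eq:Qeta} and \eqref{eq:one} this
gives $\|Q\eta\|\le3kd+k/N$, and \eqref{eq:blocks} finishes the proof. \qed

\section{Proof of the Collapsing Estimate (Theorem \ref{thm:collapsing})}
\label{sec:collapsing}

In this section $w$ is bounded. Its $L^\infty$ norm is used only to justify the
manipulations and to know that certain suprema are finite.

\subsection{Smoothing for H\"older Paths}
Fix $i<j\le k$ and put $G(t)=|w(x_i-x_j)|^{1/2}U^{(k)}(t)$, so that
\begin{equation}\label{eq:factor}
|\langle g,W_{ij}(t)f\rangle|\le\|G(t)g\|\,\|G(t)f\| .
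\end{equation}
The first estimate below is a local form of Kato smoothing \cite{Kato}. The
second comes from a dyadic approximation of the kind used in Young integration
\cite{Young} and in the embedding of $V^p$ into $U^q$ \cite{HHK}.

\begin{lemma}\label{lem:smoothing}
Let $|\omega||I|\le1$. For $f\in L^2(\R^k)$,
\begin{equation}\label{eq:kato}
\int_I\|G(t)f\|^2dt\le A|I|^{1/2}\|f\|^2 .
\end{equation}
For a path $f:I\to L^2(\R^k)$ with $\|f\|_I<\infty$,
\begin{equation}\label{eq:katopath}
\Big(\int_I\|G(t)f(t)\|^2dt\Big)^{1/2}\le6A^{1/2}|I|^{1/4}\|f\|_I .
\end{equation}
\end{lemma}

\begin{proof}
In the variables $y=(x_i-x_j)/\sqrt2$ and $z=(x_i+x_j)/\sqrt2$ we have
$h_i+h_j=h_y+h_z$. The evolution in the variables other than $y$ is unitary and
commutes with $m(y)=|w(\sqrt2y)|^{1/2}$. So it is enough to bound the operator
$Tf=me^{-ith}f$ from $L^2(\R)$ to $L^2(I\times\R)$. The operator $TT^*$ has the
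operator valued kernel $me^{-i(t-s)h}m$. By \eqref{eq:mehler}, its
Hilbert--Schmidt norm is at most
\[
\tfrac12|t-s|^{-1/2}\|m\|^2\le\frac A{2\sqrt2}|t-s|^{-1/2}.
\]
Since $\int_I|t-s|^{-1/2}ds\le2\sqrt2|I|^{1/2}$, Schur's test gives
\eqref{eq:kato}.

For \eqref{eq:katopath}, cut $I$ into $2^n$ equal intervals. Let $f_n$ be the
step function which on each of them equals the value of $f$ at the left
endpoint. Let $L$ be the second summand in the definition \eqref{eq:holder} of
$\|f\|_I$. For $n\ge1$, the function $f_n-f_{n-1}$ is constant on each of the
$2^n$ intervals and has norm at most $2^{-n/2}L$. Applying \eqref{eq:kato} on
each interval,
\[
\int_I\|G(f_n-f_{n-1})\|^2dt\le2^n\cdot A(2^{-n}|I|)^{1/2}\cdot2^{-n}L^2
=2^{-n/2}A|I|^{1/2}L^2 .
\]
Also $\int_I\|Gf_0\|^2dt\le A|I|^{1/2}\sup_I\|f\|^2$, and $f_n\to f$ uniformly.
Since $\sum_{n\ge1}2^{-n/4}<6$, the triangle inequality gives
\eqref{eq:katopath}.
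\end{proof}

\begin{lemma}\label{lem:commutator}
Let $I=[t_0,t_1]$ with $|\omega||I|\le1$. Let $B$ be an operator valued path
with $\|B\|_I<\infty$, and define the strong integral
\[
Z(t)=\int_t^{t_1}[B(s),W_{ij}(s)]\,ds .
\]
Then $\|Z\|_I\le24A|I|^{1/2}\|B\|_I$.
\end{lemma}

\begin{proof}
Let $J\subset I$ be an interval and let $f,g$ be unit vectors. Use
\eqref{eq:factor}, then \eqref{eq:katopath} for the path $B^*g$ and
\eqref{eq:kato} for $f$:
\[
\int_J|\langle g,BW_{ij}f\rangle|\,ds
\le\Big(\int_J\|GB^*g\|^2ds\Big)^{1/2}\Big(\int_J\|Gf\|^2ds\Big)^{1/2}
\le6A|J|^{1/2}\|B\|_I .
\]
The product $W_{ij}B$ is handled in the same way. Hence
$\|Z(t)-Z(s)\|\le12A|t-s|^{1/2}\|B\|_I$. As $Z(t_1)=0$, the lemma follows.
\end{proof}

\subsection{One Step in the Hierarchy}
By a \emph{$k$-particle path} we mean a continuous function from $[0,\tau]$ to
the trace class on $L^2(\R^k)$.

\begin{definition}
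For a $k$-particle path $F$ with $k\ge2$, and an interval $I\subset[0,\tau]$,
let
\[
\cn{F}_I=\max_{i<j\le k}\ \sup_{\|B\|_I\le1}
\Big|\int_I\Tr\big(B(t)[W_{ij}(t),F(t)]\big)dt\Big|,
\qquad
\cn{F}=\sup_{\substack{I\subset[0,\tau]\\|I|\le\tau/k^2}}\cn{F}_I .
\]
\end{definition}

These are seminorms, and
\begin{equation}\label{eq:finite}
\cn F\le2\tau\|w\|_{L^\infty}\sup_t\|F(t)\|_1 .
\end{equation}
Restriction does not increase the norm \eqref{eq:holder}, so $\cn F_I$ is
subadditive under partitions of $I$. Since $(k+1)^2\le4k^2$, cutting $I$ into
four equal parts shows that every $(k+1)$-particle path $Y$, $k\ge1$, satisfies
\begin{equation}\label{eq:four}
\cn Y_I\le4\cn Y\qquad\text{whenever }|I|\le\tau/k^2 .
\end{equation}
Put $\theta=24\cdot10^{-4}$. The choice of $\tau$ gives $|\omega|\tau\le1$ and
$24A\tau^{1/2}\le\theta$.

\begin{lemma}\label{lem:step}
Let $F$ and $X$ be $k$-particle paths, and let $Y$ be a $(k+1)$-particle path.
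Suppose that $F$ is $C^1$ and
\[
i\partial_tF=\sum_{i<j\le k}[W_{ij},X]+\sum_{j\le k}\Tr_{k+1}[W_{j,k+1},Y].
\]
If $k=1$, then $\sup_t\|F(t)-F(0)\|_1\le4\cn Y$. If $k\ge2$, then
\begin{equation}\label{eq:step}
\cn F\le\theta\Big(\frac1k\sup_t\|F(t)\|_1+\frac k2\cn X+4\cn Y\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $k=1$, test the equation against a constant operator of norm one. This gives
$\|F(t)-F(0)\|_1\le\cn Y_{[0,t]}$, and \eqref{eq:four} applies.

Let $k\ge2$. Take $I=[t_0,t_1]$ with $|I|\le\tau/k^2$, a pair $i<j\le k$, and
$B$ with $\|B\|_I\le1$. The path $Z$ of Lemma~\ref{lem:commutator} satisfies
$\|Z\|_I\le\theta/k$. We have $\Tr(B[W_{ij},F])=\Tr([B,W_{ij}]F)$. Writing
$F(t)=F(t_0)+\int_{t_0}^t\partial_sF\,ds$ and using Fubini's theorem,
\[
\int_I\Tr\big(B[W_{ij},F]\big)dt
=\Tr\big(Z(t_0)F(t_0)\big)+\int_I\Tr\big(Z\,\partial_sF\big)ds .
\]
By the equation for $F$, the last integral equals
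\[
-i\sum_{l<m\le k}\int_I\Tr\big(Z[W_{lm},X]\big)ds
-i\sum_{l\le k}\int_I\Tr\big((Z\otimes1)[W_{l,k+1},Y]\big)ds .
\]
These integrals have the form that defines $\cn X_I$ and $\cn Y_I$, and
$\|Z\otimes1\|_I=\|Z\|_I$. Therefore
\[
\cn F_I\le\frac\theta k\Big(\|F(t_0)\|_1+\frac{k^2}2\cn X_I+k\cn Y_I\Big).
\]
Now use \eqref{eq:four} and take the supremum over $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:collapsing}}
In the present notation, the claim is
\begin{equation}\label{eq:collapsing}
\cn{u^{(k)}}\le1/k\qquad\text{for all }k\ge2 .
\end{equation}
Let $M=\sup_{k\ge2}k\cn{u^{(k)}}$. It is finite by \eqref{eq:finite}, because
$u^{(k)}=0$ for $k>N$. For $2\le k\le N$, apply \eqref{eq:step} to
\eqref{eq:BBGKY} with $X=u^{(k)}/N$ and $Y=(1-k/N)u^{(k+1)}$. Since
$\|u^{(k)}(t)\|_1=1$,
\[
k\cn{u^{(k)}}\le
\theta\Big(1+\frac k{2N}\,k\cn{u^{(k)}}+4k\cn{u^{(k+1)}}\Big)\le\theta(1+5M).
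\]
Thus $M\le\theta/(1-5\theta)\le1$. \qed

\section{Proof of Stability and Convergence}\label{sec:stability}

\subsection{Proof of Theorem \ref{thm:stability}}
We assume here that $w$ is bounded. Appendix~\ref{app} removes this assumption.
Note that $d(t)=\|E^{(1)}(t)\|_1$, and put
\[
D=\frac1N+\sup_{0\le t\le\tau}d(t),\qquad a=\sup_{k\ge2}\cn{E^{(k)}} .
\]
Since $\|E^{(k)}(t)\|_1\le2$, the number $a$ is finite by \eqref{eq:finite}.
For $t\in[0,\tau]$ and all $k\ge1$,
\[
\|E^{(k)}(t)\|_1\le8kD .
\]
For $k\le N$ this is Theorem~\ref{thm:closure}. For $k>N$ the left side equals
$1$, which is less than $k/N$.

Apply Lemma~\ref{lem:step} to \eqref{eq:difference}, with
\[
X=\frac1Nu^{(k)},\qquad Y=E^{(k+1)}-\frac kNu^{(k+1)} .
\]
By \eqref{eq:collapsing}, $\cn Y\le a+1/N$ for $k\ge1$, and
$\cn X\le1/(kN)$ for $k\ge2$. So for $k\ge2$,
\[
\cn{E^{(k)}}\le\theta\Big(8D+\frac1{2N}+4a+\frac4N\Big)\le\theta(13D+4a).
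\]
Taking the supremum over $k$ gives $a\le13\theta D/(1-4\theta)\le D/16$. For
$k=1$, \eqref{eq:collapsing} gives the slightly better bound
$\cn Y\le a+1/(2N)$, and Lemma~\ref{lem:step} yields
\[
D\le\frac1N+d(0)+4a+\frac2N\le d(0)+\frac3N+\frac D4 .
\]
Hence $D\le6(d(0)+1/N)$. Nothing but normalization and symmetry was assumed
about the data, and both are preserved by the flows. We can therefore repeat
the argument on $[\tau,2\tau]$, on $[2\tau,3\tau]$, and so on. \qed

\subsection{Proof of Theorem \ref{thm:convergence}}
The hypothesis on $w-w'$ costs one derivative, and the data have none to spare.
The derivative is recovered from the fact that a product $u\bar v$ of two
solutions gains half a derivative. For $\omega=0$ this is due to Ozawa and
Tsutsumi \cite{OT}. For $I=[t_0,t_1]$ put
\[
\|u\|_{\mathcal X(I)}=\|u(t_0)\|+\|(i\partial_t-h)u\|_{L^1(I;L^2)} .
\]

\begin{lemma}\label{lem:bilinear}
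If $|I|\le1/\lambda$, then
$\|u\bar v\|_{L^2(I;H^{1/2})}\le C\|u\|_{\mathcal X(I)}\|v\|_{\mathcal X(I)}$.
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may assume that
$u=e^{-ith}f$ and $v=e^{-ith}g$. The $L^2(I;L^2)$ norm of $u\bar v$ is bounded
by \eqref{eq:strichartz}, since $|I|\le1$. Next,
\[
e^{ith}xe^{-ith}=(\cos\omega t)\,x+\frac{\sin\omega t}\omega(-i\partial_x),
\]
where $\omega^{-1}\sin\omega t$ means $t$ if $\omega=0$. It follows that
\[
\big|\widehat{u\bar v}(t,\xi)\big|
=\big|\langle g,e^{ith}e^{-i\xi x}e^{-ith}f\rangle\big|
=\Big|\int e^{-iyx}f(x-z)\overline{g(x)}\,dx\Big|,
\]
with $(y,z)=\xi(\cos\omega t,\omega^{-1}\sin\omega t)$. The map
$(\xi,t)\mapsto(y,z)$ has Jacobian $\xi$. It is injective on
$(\R\setminus\{0\})\times I$, because $|\omega||I|<\pi$. Changing variables and
using Plancherel's theorem in $y$,
\[
\int_I\int_\R|\xi|\,\big|\widehat{u\bar v}(t,\xi)\big|^2d\xi\,dt
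\le2\pi\iint|f(x-z)|^2|g(x)|^2dx\,dz=2\pi\|f\|^2\|g\|^2 .\qedhere
\]
\end{proof}

Let $\mu=w-w'$ and $|I|\le1/\lambda$. By \eqref{eq:L4},
$\|\phi_w\|_{\mathcal X(I)}\le C$. Take a unit vector $g$ and put
$v(s)=e^{-ish}g$. By Plancherel's theorem and Lemma~\ref{lem:bilinear},
\begin{equation}\label{eq:source}
\begin{aligned}
\Big|\Big\langle g,\int_Ie^{ish}\cN_\mu(\phi_w)\,ds\Big\rangle\Big|
&=\Big|\int_I\int_\R(\mu*|\phi_w|^2)\,\phi_w\bar v\,dx\,ds\Big|\\
&\le C\varepsilon\,\big\||\phi_w|^2\big\|_{L^2(I;H^{1/2})}
\|\phi_w\bar v\|_{L^2(I;H^{1/2})}\le C\varepsilon .
\end{aligned}
\end{equation}
Now write
\[
\cN_w(\phi_w)-\cN_{w'}(\phi_{w'})
=\cN_\mu(\phi_w)+\big(\cN_{w'}(\phi_w)-\cN_{w'}(\phi_{w'})\big).
\]
Cut $[0,t]$ into at most $1+\lambda t$ intervals of length at most $1/\lambda$.
Duhamel's formula, \eqref{eq:source} and \eqref{eq:lipschitz} give
\[
\|\phi_w(t)-\phi_{w'}(t)\|\le C\varepsilon(1+\lambda t)
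+2A\int_0^t\big(\|\phi_w\|_{L^\infty}^2+\|\phi_{w'}\|_{L^\infty}^2\big)
\|\phi_w-\phi_{w'}\|\,ds .
\]
The first assertion follows from Gronwall's inequality and \eqref{eq:L4}.

In the second assertion, $\phi_w=\phi$ solves \eqref{eq:NLS} with
$\phi_0\in\Sigma$. It is classical \cite{Cazenave,Carles} that $\phi$ then lies
in $C(\R;\Sigma)$ and conserves its energy. The Gagliardo--Nirenberg inequality
$\|f\|_{L^4}^4\le\|f\|^3\|f'\|$ shows that $\|\partial_x\phi(t)\|$ and
$\|\omega x\phi(t)\|$ are bounded uniformly in $t$. Since
\[
(i\partial_t-h)\partial_x\phi=\omega^2x\phi+b\,\partial_x(|\phi|^2\phi),
\]
the norm $\|\partial_x\phi\|_{\mathcal X(I)}$ is bounded uniformly over
$|I|\le1/\lambda$. By Lemma~\ref{lem:bilinear}, so is
$\|\partial_x|\phi|^2\|_{L^2(I;H^{1/2})}$. When
$|\hat\mu(\xi)|\le\varepsilon\xi^2$, estimate \eqref{eq:source} holds with
$\partial_x|\phi|^2$ in place of $|\phi|^2$ in its second line. The rest of the
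proof is unchanged. \qed

\section{Proof of Optimality (Theorem \ref{thm:optimal})}\label{sec:optimal}

\subsection{The Term $k/N$}
We use the fact, familiar from Kohn's theorem \cite{Kohn}, that the center of
mass does not feel the interaction. Let $X=N^{-1/2}(x_1+\dots+x_N)$, and
complete it to an orthonormal system of coordinates on $\R^N$. The differences
$x_i-x_j$ depend only on the other coordinates. So $H_N$ is the sum of $h$
acting in $X$ and an operator acting in the other coordinates. Consequently
$e^{itH_N}(\cos X)e^{-itH_N}$ is the same as for $V=0$, and
\[
\langle\psi_N(t),(\cos X)\psi_N(t)\rangle
=\big\langle(e^{-ith}\phi_0)^{\otimes N},
(\cos X)(e^{-ith}\phi_0)^{\otimes N}\big\rangle .
\]
Both $e^{-ith}\phi_0$ and $\phi(t)$ are even. Let
$\sigma_0(t)=\|xe^{-ith}\phi_0\|^2$ and $\sigma(t)=\|x\phi(t)\|^2$ be their
variances. By the central limit theorem,
\begin{equation}\label{eq:clt}
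\lim_{N\to\infty}
\Tr\Big((\cos X)\big(P_{\psi_N(t)}-P_{\phi(t)}^{\otimes N}\big)\Big)
=e^{-\sigma_0(t)/2}-e^{-\sigma(t)/2}.
\end{equation}
The virial identity \cite{Cazenave,Carles} states that $\sigma$ is $C^2$, with
\[
\sigma'=2\operatorname{Im}\int x\bar\phi\,\partial_x\phi\,dx,\qquad
\sigma''=2\|\partial_x\phi\|^2-2\omega^2\sigma+b\|\phi\|_{L^4}^4 .
\]
The case $b=0$ applies to $\sigma_0$. Therefore
\[
\sigma(t)-\sigma_0(t)=\tfrac12b\|\phi_0\|_{L^4}^4t^2+o(t^2),
\]
and the limit \eqref{eq:clt} is nonzero for every small $t>0$. Fix such a $t$.
There is $\kappa>0$ such that
$\|P_{\psi_N(t)}-P_{\phi(t)}^{\otimes N}\|_1\ge2\kappa$ for large $N$. With
$p=P_{\phi(t)}$, the identity in \eqref{eq:projections} turns this into
\[
\langle\psi_N(t),(1-p_1\cdots p_N)\psi_N(t)\rangle\ge\kappa^2 .
\]
Cover $\{1,\dots,N\}$ by at most $2N/k$ sets $S$ with $k$ elements each. Then
$1-p_1\cdots p_N\le\sum_S(1-\prod_{j\in S}p_j)$. By symmetry,
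\[
\kappa^2\le\frac{2N}k\Tr\big((1-p^{\otimes k})\gamma_N^{(k)}(t)\big)
\le\frac{2N}k\big\|\gamma_N^{(k)}(t)-p^{\otimes k}\big\|_1 .
\]
This proves (i).

\subsection{The Term $N^{-\beta}$}
We concentrate the condensate at the length scale of the interaction. Let
$\ell=N^{-\beta}$, $f(x)=\pi^{-1/4}e^{-x^2/2}$ and
$\phi_0(x)=\ell^{-1/2}f(x/\ell)$. Put
$h^\ell=-\frac12\partial_x^2+\frac12\ell^4\omega^2x^2$. For
$\nu\in\{V,b\delta\}$, let $\chi_\nu$ solve
\[
i\partial_s\chi_\nu=h^\ell\chi_\nu+\ell\,\cN_\nu(\chi_\nu),\qquad
\chi_\nu(0)=f .
\]
By scaling,
\[
\phi_{V_N}(t,x)=\ell^{-1/2}\chi_V(t/\ell^2,x/\ell),\qquad
\phi(t,x)=\ell^{-1/2}\chi_{b\delta}(t/\ell^2,x/\ell).
\]
Lemma~\ref{lem:hartree}, with $\ell A$ and $\ell^2\omega$ in place of $A$ and
$\omega$, bounds $\chi_\nu$ in $L^4([0,1];L^\infty)$ uniformly as $\ell\to0$.
Hence, uniformly for $s\in[0,1]$,
\begin{equation}\label{eq:profile}
g_\nu(s):=e^{ish^\ell}\chi_\nu(s)
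=f-i\ell\int_0^se^{irh^\ell}\cN_\nu(\chi_\nu(r))\,dr=f+O(\ell)
\quad\text{in }L^2 .
\end{equation}
Duhamel's formula on Schwartz functions shows that
$e^{irh^\ell}\to e^{irh^0}$ strongly, uniformly for $|r|\le1$. So
$\chi_\nu(r)\to e^{-irh^0}f$ in $C([0,1];L^2)$. By \eqref{eq:lipschitz} we can
pass to the limit in the integral in \eqref{eq:profile}. With $\mu=V-b\delta$,
this gives
\[
g_V(s)-g_{b\delta}(s)=-i\ell R(s)+o(\ell),\qquad
R(s)=\int_0^se^{irh^0}\cN_\mu(e^{-irh^0}f)\,dr .
\]

As $s\to0$ we have $R(s)=s(\mu*f^2)f+o(s)$. The function $\mu*f^2$ is
integrable. It is not zero, because $\mu\ne0$ and the Fourier transform of
$f^2$ never vanishes. It is therefore not constant, so $(\mu*f^2)f$ is not a
multiple of $f$. Fix $s\in(0,1]$ with $(1-P_f)R(s)\ne0$, and set
$t_N=\ell^2s$. The identity in \eqref{eq:projections} gives
\begin{align*}
\big\|P_{\phi_{V_N}(t_N)}-P_{\phi(t_N)}\big\|_1
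&=2\big\|(1-P_{g_{b\delta}(s)})\big(g_V(s)-g_{b\delta}(s)\big)\big\|\\
&=2\ell\,\|(1-P_f)R(s)\|+o(\ell).
\end{align*}
By Theorem~\ref{thm:stability},
$\|\gamma_N^{(1)}(t_N)-P_{\phi_{V_N}(t_N)}\|_1=O(1/N)$. This is $o(\ell)$
because $\beta<1$, and (ii) follows. \qed

\appendix

\section{Deducing Theorem \ref{thm:stability} from the Bounded Case}\label{app}

Fix $N\ge2$. For $f\in H^1(\R^N)$ let
\[
n_f(y)=\int|f(x_2+y,x_2,\dots,x_N)|^2dx_2\cdots dx_N .
\]
By the Cauchy--Schwarz inequality,
$|n_f'|\le2n_f^{1/2}n_{\partial_1f}^{1/2}$ almost everywhere. Hence $n_f$ has a
continuous representative, and
\begin{equation}\label{eq:density}
\|n_f\|_{L^\infty}\le\|f\|\,\|\partial_1f\|,\qquad
|n_f(y)-n_f(z)|\le\|n_f'\|\,|y-z|^{1/2}\le2\|f\|_{H^1}^2|y-z|^{1/2}.
\end{equation}
The quadratic form of $w(x_1-x_2)$ is $\int n_f\,dw$, and the other pairs are
defined likewise. By the first bound in \eqref{eq:density}, these forms are
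infinitesimally bounded relative to the form of $\sum_jh_j$. The KLMN theorem
\cite[Theorem X.17]{RS} then defines $H_N^w$ as a self-adjoint operator with
the same form domain as $\sum_jh_j$. Its lower bound depends only on $N$ and
$A$.

Let $\rho_r$ be a smooth even probability density supported in $[-r,r]$, and
let $w_r=w*\rho_r$. Then $w_r$ is even and bounded, with
$\|w_r\|_{L^1}\le A$. By the second bound in \eqref{eq:density},
\[
\Big|\int n_f\,d(w-w_r)\Big|\le2Ar^{1/2}\|f\|_{H^1}^2 .
\]
So the form of $H_N^{w_r}$ converges to that of $H_N^w$ as $r\to0$, uniformly
on the unit ball of the common form domain. This implies norm resolvent
convergence, and hence $e^{-itH_N^{w_r}}\to e^{-itH_N^w}$ strongly
\cite[Theorems VIII.25 and VIII.21]{RS}. For $N=1$ the Hamiltonian does not
depend on $w$ at all. In either case the marginals converge in trace norm at
each time.

Moreover $|\hat w(\xi)-\hat w_r(\xi)|\le Ar|\xi|$.
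Theorem~\ref{thm:convergence}, whose proof does not use
Theorem~\ref{thm:stability}, gives $\phi_{w_r}(t)\to\phi_w(t)$ in $L^2$. The
inequality of Theorem~\ref{thm:stability} holds for each $w_r$ with the same
$\tau$. Letting $r\to0$ proves it for $w$. \qed

\end{document}
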